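\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand\inv{^{-1}}
\newcommand\ew{\varepsilon}
\newcommand\cl[1]{\overline{#1}}
\newcommand\rw{\rightsquigarrow}
\newcommand\rwu{\rightsquigarrow_{\uparrow}}
\newcommand\PH{\mathrm{H}}
\newcommand\PHH{\mathrm{H}^{(2)}}
\newcommand\At{\widetilde{\mathrm A}}
\newcommand\Ct{\widetilde{\mathrm C}}
\newcommand\DD{\mathcal D}
\newcommand\HH{\mathcal H}
\newcommand\Sh{\widehat S}
\newcommand\dv{\operatorname{\underline{dim}}}
\newcommand\Hom{\operatorname{Hom}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[Property H for Artin--Tits groups]{Property H for Artin--Tits groups: two affine families, and a one-sided version in every type}
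\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy and Godelle conjectured that a word representing~$1$ in an Artin--Tits group can be reduced to the empty word with no insertion of $ss\inv$ or~$s\inv s$. We prove this for a class that contains type~FC, sufficiently large type, all diagrams with no $\mathrm A_3$ or~$\mathrm B_3$ subdiagram, and the affine types $\At_n$ and~$\Ct_n$. For an arbitrary Artin--Tits group, we prove that either one of the two kinds of insertions can be dispensed with.
\end{abstract}

\maketitle

An Artin--Tits presentation has Property~$\PH$ if the defining relations, subword reversing and free cancellation suffice to transform every word that represents~$1$ into the empty word. It is conjectured in \cite{Dia, DeG} that this always holds. Dehornoy and Godelle~\cite{DeG} settled type~FC, and Godelle and Rees~\cite{GoR} extended this to all presentations whose irreducible parts without label~$\infty$ are of spherical or of large type. The rewriting system of~\cite{BCH}, combined with a lemma of~\cite{GoR}, also gives the conjecture for diagrams with no subdiagram $\mathrm A_3$ or~$\mathrm B_3$. None of these results covers an irreducible affine type with more than three generators.

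We prove two results. The first one is the conjecture itself for a class that contains all the above cases together with the types $\At_n$ and~$\Ct_n$ (Proposition~\ref{P:Main}). The proof uses the lattice of cut curves, which goes back to Bessis~\cite{Bes} and to Crisp and McCammond, and which Haettel~\cite{Hae} applied to these two affine families. The new point is that meets and joins of cut curves can be reached by rewriting.

The second result holds for \emph{every} Artin--Tits presentation: a word that represents~$1$ can be reduced to the empty word without ever inserting a factor~$s\inv s$, provided factors~$ss\inv$ may be inserted (Proposition~\ref{P:OneSided}). As a by-product, the conjecture holds in every type for words with at most three changes of sign. Here we borrow the idea of framed complexes and harmonic heights from the recent OpenAI preprints \cite{Op1, Op2} on the $K(\pi,1)$ and parabolic intersection conjectures. We use none of their theorems, since we need paths that stay above a prescribed element, and we obtain those by deleting squares in positive words. We do not settle the full conjecture.

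There are three sections. Section~\ref{S:Double} introduces a double coset form of Property~$\PH$ and reduces the first result to the two affine families, which are treated in Section~\ref{S:Affine}. Section~\ref{S:General} deals with arbitrary type.

%%%%%%%%

\section{A double coset form of Property~$\PH$}
\label{S:Double}

The main results are stated in Subsection~\ref{SS:Statements}. We then consider spherical type in Subsection~\ref{SS:Spherical}, products and amalgams in Subsection~\ref{SS:Union}, and diagrams without $\mathrm A_3$ or~$\mathrm B_3$ in Subsection~\ref{SS:NoA3}.

\subsection{Special transformations}
\label{SS:Statements}

Let $(m_{st})$ be a Coxeter matrix on a finite set~$S$, with Artin--Tits group~$A$ and Coxeter group~$W$. The Artin--Tits monoid~$A^+$ embeds in~$A$ by~\cite{Par}, and we write $g \le h$ for $g\inv h \in A^+$. For $T \subseteq S$, the subgroup~$A_T$ generated by~$T$ is the Artin--Tits group of the submatrix, and $A_P \cap A_Q = A_{P \cap Q}$ holds~\cite{VdL}. We call $T$ \emph{spherical} if $W_T$ is finite. A \emph{$T$-word} is a word in $T \cup T\inv$. A word~$w$ represents an element~$\cl w$ of~$A$. Read from an element~$g$, it defines a path from~$g$ to~$g\cl w$ in the Cayley graph.

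The \emph{special transformations} of~\cite{DeG} are the following operations on factors:
\begin{itemize}
\item type $0$: delete $ss\inv$ or $s\inv s$, for $s \in S$;
\item type $1$: change $v$ into~$v'$, or $v\inv$ into $v'{}\inv$, for a defining relation $v = v'$;
\item type $2_r$: change $v\inv v'$ into $uu'{}\inv$, for a defining relation $vu = v'u'$;
\item type $2_\ell$: change $vv'{}\inv$ into $u\inv u'$, for a defining relation $uv = u'v'$.
\end{itemize}
In the last two types, $v$ and $v'$ must be nonempty. We write $w \rw w'$ if special transformations lead from~$w$ to~$w'$, and $w \rwu w'$ if inserting factors $ss\inv$ with $s \in S$ is allowed as well. Adjacent letters with $m_{st} = 2$ can be exchanged, whatever their signs. Property~$\PH$ says that $\cl w = 1$ implies $w \rw \ew$, where $\ew$ is the empty word.

\begin{defi}
We say that $S$ satisfies \emph{Property~$\PHH$} if, for all $P, Q \subseteq S$ and every word~$w$ with $\cl w \in A_PA_Q$, we have $w \rw uv$ for some $P$-word~$u$ and some $Q$-word~$v$.
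\end{defi}

Property~$\PH$ is the case $P = Q = \emptyset$. Here are the main results.

\begin{prop}
\label{P:Main}
Assume that every connected induced subdiagram of the Coxeter diagram that has no label~$\infty$ is spherical, or of type~$\At_n$, or of type~$\Ct_n$, or has no induced subdiagram of type $\mathrm A_3$ or~$\mathrm B_3$. Then $S$ satisfies Property~$\PHH$, hence Property~$\PH$.
\end{prop}

\begin{prop}
\label{P:OneSided}
For every Artin--Tits presentation, $\cl w = 1$ implies $w \rwu \ew$.
\end{prop}

Exchanging every letter with its inverse gives the counterpart of Proposition~\ref{P:OneSided} in which only factors $s\inv s$ are inserted.

\subsection{The case of spherical type}
\label{SS:Spherical}

In this subsection $S$ is spherical. Then $(A, \le)$ is a lattice with finite intervals~\cite{BrS}. Lemma~1.13 of~\cite{DeG} and its left counterpart read as follows.

\begin{lemm}
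\label{L:Rev}
Let $w$ be a word from $g$ to~$h$. Then $w \rw ab\inv$ holds for all positive words $a, b$ leading from $g, h$ respectively to $g \vee h$, and $w \rw a\inv b$ holds for all positive words $a, b$ leading from $g \wedge h$ to $g, h$ respectively.
\end{lemm}

Call a subset of~$A$ \emph{convex} if it is a sublattice that contains $[g,h]$ whenever it contains $g$ and~$h$. Intervals, cosets~$gA_P$, and the sets $gA^+$ and $g(A^+)\inv$ are convex. The \emph{Helly property} holds: finitely many convex sets that meet pairwise have a common element. Indeed, an induction reduces this to three sets, and $(f \wedge g) \vee (g \wedge h) \vee (h \wedge f)$ lies in every convex set that contains two of $f, g, h$.

\begin{lemm}
\label{L:Strip}
Let $w$ be a word from $g$ to~$h$, and let $p = gA_P$ and $q = hA_Q$. There is an interval~$Y$ meeting $p$ and~$q$ such that, for all $g' \in Y \cap p$ and $h' \in Y \cap q$, we have $w \rw uw'v$, where $u$ is a $P$-word from $g$ to~$g'$ and $v$ is a $Q$-word from $h'$ to~$h$.
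\end{lemm}

\begin{proof}
Put $I(g,h) = [g \wedge h, g \vee h]$. Let $g'$ be an element of $I(g,h) \cap p$ that is comparable with~$g$. In Lemma~\ref{L:Rev} we can choose a path through~$g'$, and this gives $w \rw uw'$ with $u$ a $P$-word from $g$ to~$g'$. Moreover, $I(g',h) \subseteq I(g,h)$ holds. Call this passage from $(g,h)$ to $(g',h)$ a step, as well as the symmetric operation at the other end.

Among the pairs reachable by steps, choose $(g_0,h_0)$ such that $Y = I(g_0,h_0)$ is minimal. Further steps do not change the interval. So, for $g' \in Y \cap p$ and $h' \in Y \cap q$, we can move $g_0$ to $g_0 \vee g'$ and then to~$g'$, and similarly move $h_0$ to~$h'$.
\end{proof}

\begin{lemm}
\label{L:Spherical}
Every spherical set satisfies Property~$\PHH$.
\end{lemm}

\begin{proof}
Apply Lemma~\ref{L:Strip} with $g = 1$ and $h = \cl w \in A_PA_Q$. The sets $Y, p, q$ meet pairwise, so we can take $g' = h'$. Then $w' \rw \ew$ holds by Lemma~\ref{L:Rev}.
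\end{proof}

\subsection{Preservation under products and amalgams}
\label{SS:Union}

Now $S$ is arbitrary again. By a result of Godelle and Paris \cite[Section~4]{GoP} (the Artin complex is a flag complex), three cosets of standard parabolic subgroups that meet pairwise have a common element.

\begin{lemm}
\label{L:Sub}
Assume that $T \subseteq S$ satisfies Property~$\PHH$ and that $w$ is a $T$-word with $\cl w \in A_PA_Q$, where $P, Q \subseteq S$. Then $w \rw uv$ holds for some $P$-word~$u$ and some $Q$-word~$v$.
\end{lemm}

\begin{proof}
The cosets $A_P$, $\cl wA_Q$ and $A_T$ meet pairwise, so they have a common element. Hence $\cl w$ lies in $A_{P \cap T}A_{Q \cap T}$.
\end{proof}

\begin{lemm}
\label{L:Union}
Assume that all proper subsets of~$S$ satisfy Property~$\PHH$, and that the diagram is disconnected or has a label~$\infty$. Then $S$ satisfies Property~$\PHH$.
\end{lemm}

\begin{proof}
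Let $\cl w \in A_PA_Q$. If the diagram is disconnected, we split it into two commuting parts and obtain, with obvious notation, $w \rw w_1w_2 \rw u_1v_1u_2v_2 \rw u_1u_2v_1v_2$.

Assume $m_{st} = \infty$, and put $S_1 = S \setminus \{s\}$, $S_2 = S \setminus \{t\}$ and $S_0 = S_1 \cap S_2$. Then $A$ is the amalgamated product of $A_{S_1}$ and~$A_{S_2}$ over~$A_{S_0}$. Write $w = w_1 \cdots w_n$, the factors being alternately $S_1$-words and $S_2$-words, and use induction on~$n$. The case $n = 1$ is Lemma~\ref{L:Sub}, so assume $n \ge 2$. If some $\cl{w_i}$ lies in~$A_{S_0}$, we transform $w_i$ into an $S_0$-word, and $n$ decreases.

Otherwise, the cosets $e_i = \cl{w_1 \cdots w_i}A_{S_0}$, $1 \le i < n$, are the edges of a geodesic in the Bass--Serre tree. The vertices and edges that meet~$A_P$ form a subtree containing the origin of this geodesic, and those that meet~$\cl wA_Q$ form a subtree containing its end. The two subtrees intersect, so they cover the geodesic. Hence $e_1$ meets~$A_P$, or $e_{n-1}$ meets~$\cl wA_Q$. By symmetry, assume the former. Lemma~\ref{L:Sub} gives $w_1 \rw uc$, with $u$ a $P$-word and $c$ an $S_0$-word, and the induction hypothesis applies to $(cw_2)w_3 \cdots w_n$.
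\end{proof}

\subsection{Diagrams without $\mathrm A_3$ or $\mathrm B_3$}
\label{SS:NoA3}

For such diagrams, we use \cite[Theorem~1.1 and Section~3]{BCH}: every word can be transformed into a geodesic word by free cancellations and two-generator $\tau$-moves, and any two geodesic words that represent the same element are connected by such moves. We need only two facts about a $\tau$-move on generators $s,t$. First, it is a composition of special transformations \cite[Section~2]{GoR}. Second, it consists of commutations if $m_{st} = 2$, and otherwise it exchanges two $\{s,t\}$-words that both have at least three syllables.

\begin{lemm}
\label{L:NoA3}
If the diagram has no induced subdiagram of type $\mathrm A_3$ or~$\mathrm B_3$, then $S$ satisfies Property~$\PHH$.
\end{lemm}

\begin{proof}
A \emph{chain} in a word is a scattered subword $s_1^{\pm1} \cdots s_k^{\pm1}$ with $m_{s_is_{i+1}} \ne 2$ for every~$i$. Call a $(P \cup Q)$-word \emph{good} if it has no chain with $s_1 \notin P$ and $s_k \notin Q$. Cancellations and commutations preserve goodness. So do the other $\tau$-moves, since, in a two-generator word with at least three syllables, each generator occurs before the other.

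Assume $\cl w \in A_PA_Q$. Then $\cl w$ has a good representative, hence a good geodesic representative~$w'$, and we have $w \rw w'$. In~$w'$, mark every letter that ends a chain with $s_1 \notin P$. Marked letters belong to~$Q^{\pm1}$, unmarked letters belong to~$P^{\pm1}$, and a marked letter commutes with every later unmarked one. It remains to push the marked letters to the right.
\end{proof}

%%%%%%%%

\section{Artin--Tits groups of types $\At$ and $\Ct$}
\label{S:Affine}

This section is devoted to

\begin{prop}
\label{P:Affine}
The presentations of types $\At_n$ and~$\Ct_n$, $n \ge 2$, satisfy Property~$\PHH$.
\end{prop}

Together with Lemmas~\ref{L:Spherical}, \ref{L:Union} and~\ref{L:NoA3}, this gives Proposition~\ref{P:Main} by induction on the size of~$S$. We prove a result about ordinary braids in Subsection~\ref{SS:Cut}, define a height in Subsection~\ref{SS:Arcs}, and complete the proof in Subsection~\ref{SS:AffineProof}.

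\subsection{Cut curves}
\label{SS:Cut}

View the braid group~$B_n$, with generators $\sigma_1, \dots, \sigma_{n-1}$, as the mapping class group of a hyperbolic ideal bigon with $n$~punctures. A \emph{cut curve} is an isotopy class of simple arcs joining the two ideal vertices. Its \emph{rank} is the number of punctures on its left. Let $c_0, \dots, c_n$ be the standard cut curves; the two sides $c_0$ and~$c_n$ are called trivial. Write $p \preceq q$ if $p$ can be drawn on the left of~$q$.

The following facts are standard, see \cite{Bes, Hae}. The group~$B_n$ acts transitively on cut curves of rank~$k$, and the stabilizer of~$c_k$ is generated by the $\sigma_i$ with $i \ne k$. We can therefore identify a cut curve~$p$ of rank~$k$ with the coset $\{g \mid gc_k = p\}$. Two cut curves are comparable if and only if the cosets meet.

Any two cut curves $p, q$ have a meet $p \sqcap q$ and a join $p \sqcup q$ for~$\preceq$. Indeed, if they are not comparable, draw them as geodesics. The component of the complement of $p \cup q$ that is adjacent to the left side is bounded by a cut curve. This curve is the meet, because the geodesic of any common lower bound lies in that component. The join is obtained from the right side in the same way. These two boundary arcs are made of pieces of $p$ and~$q$, and no piece is used twice. So, if the bigon lies in a hyperbolic surface and $x$ denotes the geometric intersection number with a fixed system of arcs of that surface, we have
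\begin{equation}
\label{E:Submod}
x(p \sqcap q) + x(p \sqcup q) \le x(p) + x(q).
\end{equation}

The next lemma connects this lattice with the lattice $(B_n, \le)$.

\begin{lemm}
\label{L:Visible}
If an interval of $(B_n, \le)$ meets two cut curves $p$ and~$q$, then it meets $p \sqcap q$ and $p \sqcup q$.
\end{lemm}

\begin{proof}
The automorphism $\sigma_i \mapsto \sigma_{n-i}$ preserves~$\le$ and reverses~$\preceq$, whereas $\sigma_i \mapsto \sigma_i\inv$ reverses~$\le$ and preserves~$\preceq$. Using these, left translations, and the Helly property, it suffices to show that, if $p$ and~$q$ meet~$B_n^+$, then so does $m = p \sqcap q$. Assume it does not. The ranks $k, a, b$ of $m, p, q$ then satisfy $0 < k < a, b$. We shall construct a common lower bound of $p$ and~$q$ of rank larger than~$k$, a contradiction.

For $z \in B_n$, put $\delta(z) = 1 \vee z\inv$. This is the least positive braid~$d$ such that $zd$ is positive. Hence the coset~$zc_i$ meets~$B_n^+$ if and only if $\sigma_i$ does not occur in~$\delta(z)$. We also have
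\begin{equation}
\label{E:Delta}
\sigma_i\,\delta(z\sigma_i) = \sigma_i \vee \delta(z).
\end{equation}

Let $T = \{\sigma_{k+1}, \dots, \sigma_{n-1}\}$. Choose $z_1 \in m \cap p$ and $z_2 \in m \cap q$. As $\sigma_1, \dots, \sigma_{k-1}$ fix $c_k$ and~$c_b$, we may assume $z_1A_T = z_2A_T$. If some $\sigma \in T$ left-divides~$\delta(z_1)$, then $\sigma \ne \sigma_a$, so $z_1\sigma$ lies in $m \cap p$, and $\delta(z_1\sigma)$ is shorter than~$\delta(z_1)$. So we may assume that no element of~$T$ left-divides~$\delta(z_1)$, and similarly for~$\delta(z_2)$.

The same then holds for $z = z_1 \wedge z_2$, which lies in~$z_1A_T$. Indeed, assume $\sigma \le \delta(z)$ with $\sigma \in T$. For $e = 1,2$, the braid $z_e \vee z\sigma$ lies in $z_eA_T^+$ and is at most $1 \vee z_e = z_e\delta(z_e)$, so it equals~$z_e$. This gives $z\sigma \le z$, which is absurd.

For $j > k$, say that a braid~$y$ has \emph{reach}~$j$ if a positive word for~$\delta(y)$ contains no~$\sigma_i$ with $i \ge j$, and contains $\sigma_k\sigma_{k+1} \cdots \sigma_{j-1}$ as a scattered subword. Both conditions are invariant under the braid relations. The braid~$z$ has a reach. Indeed, $\sigma_k$ occurs in~$\delta(z)$ because $z$ lies in~$m$. Moreover, for $i > k$, the first letter of index at least~$i$, if any, is preceded by~$\sigma_{i-1}$, since otherwise it could be moved to the front.

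Assume that $y$ has reach~$j$, and let $i > k$. We apply~\eqref{E:Delta}. If $i > j$, then $\delta(y\sigma_i) = \delta(y)$. If $i \le j$, then $\sigma_i \vee \delta(y)$ begins with~$\delta(y)$, and its letters are $\sigma_i$ and those of~$\delta(y)$. It contains the scattered subword $\sigma_k \cdots \sigma_{j-1}$, followed by~$\sigma_j$ if $i = j$. Removing an initial~$\sigma_i$ preserves this subword, because $i \ne k$. Thus $y\sigma_i$ has reach $j' = j$ if $i \ne j$, and reach $j' = j+1$ if $i = j$. In both cases we have $yc_j \preceq yc_{j'} = y\sigma_ic_{j'}$.

Let $j$ be the reach of~$z$. Following a positive $T$-word from $z$ to~$z_1$, we find that $z_1$ has a reach~$j_1$ and that $zc_j \preceq z_1c_{j_1}$ holds. As $\sigma_a$ does not occur in~$\delta(z_1)$, we have $j_1 \le a$, whence $zc_j \preceq z_1c_a = p$. Similarly $zc_j \preceq q$ holds, and $zc_j$ has rank $j > k$.
\end{proof}

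\subsection{Heights of vertices}
\label{SS:Arcs}

Let $\Sigma$ be $\mathbb C \setminus \{0\}$ punctured at the $N$th roots of~$-1$, with its hyperbolic metric. For $k \in \mathbb Z/N$, let $c_k$ be the ray of argument $2\pi k/N$, and let $\sigma_k$ be the half-twist exchanging the two punctures next to~$c_k$. In type~$\At_n$, we take $N = n+1$ and let the generator~$s_k$ act as~$\sigma_k$. In type~$\Ct_n$, we take $N = 2n$ and let $s_0$ act as~$\sigma_0$, $s_n$ as~$\sigma_n$, and $s_k$ as $\sigma_k\sigma_{-k}$ for $0 < k < n$. In both cases this defines an action of~$A$ on isotopy classes of arcs. In type~$\Ct_n$, it commutes with the involution $\theta \colon \zeta \mapsto 1/\zeta$.

A \emph{vertex} is a coset $v = gA_{S \setminus \{s_k\}}$, and its \emph{neighbours} are the other vertices that meet it. Put $\gamma(v) = gc_k$ in type~$\At_n$, and $\gamma(v) = gc_k \cup gc_{-k}$ in type~$\Ct_n$. Fix a vertex~$v_0$. Let $x$ be the intersection number with~$\gamma(v_0)$, and define the \emph{height} of~$v$ by $x(v) = x(gc_k)$. In type~$\Ct_n$, the function~$x$ is $\theta$-invariant.

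Identify $v$ with the spherical type group $A_{S \setminus \{s_k\}}$ using~$g$, and cut $\Sigma$ along~$\gamma(v)$. In type~$\At_n$ we obtain one bigon, the group is its braid group, and the neighbours of~$v$ correspond to the nontrivial cut curves.

In type~$\Ct_n$ we obtain one or two $\theta$-invariant bigons. The group has one direct factor of type~$\mathrm B$ for each bigon. This factor consists of the $\theta$-fixed braids of the bigon, and its positive monoid consists of the $\theta$-fixed positive braids \cite{Cri, Mic}. The involution~$\theta$ preserves~$\le$ and reverses~$\preceq$. Call a cut curve~$p$ \emph{admissible} if $p \preceq \theta p$. We shall use the following observation.
\begin{equation}
\label{E:Fixed}
\parbox{0.85\textwidth}{If $p, r$ are comparable admissible cut curves and a $\theta$-invariant convex set~$Y$ of braids meets both, then $Y \cap p \cap r$ contains a $\theta$-fixed braid.}
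\end{equation}
Indeed, $p, r, \theta r, \theta p$ are pairwise comparable, so these cosets and~$Y$ have a common element~$z$, and $z \wedge \theta z$ is as required. In particular, the neighbours of~$v$ correspond to the nontrivial admissible cut curves of the bigons.

In both types, the height of a neighbour is the value of~$x$ on the corresponding cut curve, and the value of~$x$ on the trivial cut curves is~$x(v)$.

A \emph{route} for a path~$w$ is a sequence of vertices $r_0, \dots, r_\ell$ together with a factorization $w = w_0 \cdots w_\ell$ such that the path~$w_i$ lies in~$r_i$. The words~$w_i$ may be empty.

\begin{lemm}
\label{L:Link}
Let $p, q$ be neighbours of~$v$ with $x(p) < x(v)$ and $x(q) \le x(v)$. Let $w$ be a path in~$v$ from an element of~$p$ to an element of~$q$. Then special transformations change~$w$ into a path with a route from $p$ to~$q$ whose vertices, except possibly the last one, have height less than~$x(v)$.
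\end{lemm}

\begin{proof}
Consider type~$\At_n$. By~\eqref{E:Submod}, one of $p \sqcap q$ and $p \sqcup q$, say~$r$, satisfies $x(r) < x(v)$. In particular, $r$ is nontrivial. The interval~$Y$ of Lemma~\ref{L:Strip} meets~$r$ by Lemma~\ref{L:Visible}. By the Helly property, we can choose $g'$ in $Y \cap p \cap r$ and $h'$ in $Y \cap q \cap r$. By Lemma~\ref{L:Rev}, the middle word~$w'$ can be transformed into a path in~$r$. We obtain the route $p, r, q$.

Consider type~$\Ct_n$. If $p$ and~$q$ belong to different bigons, they meet inside~$v$, and Lemma~\ref{L:Spherical} gives the route $p, q$. So assume they belong to the same bigon. The letters of the other factor, if any, can be moved to the front of~$w$, where they run inside~$p$, and we ignore them. Lemma~\ref{L:Strip} gives an interval of $\theta$-fixed braids. Let $Y$ be the interval with the same ends in the whole braid group. It meets $p, q, \theta p$ and~$\theta q$. We use induction on the sum of the ranks of $p$ and~$q$.

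Assume $p \preceq \theta q$. Then each of $p, q$ is below each of $\theta p, \theta q$, so $p \sqcap q$ and $p \sqcup q$ are admissible. We conclude as in type~$\At_n$, using~\eqref{E:Fixed} to choose $g'$ and~$h'$.

Otherwise, put $p' = p \sqcap \theta q$ and $q' = q \sqcap \theta p$. These curves are admissible, they satisfy $p' \prec p$ and $q' \prec q$, and they meet~$Y$ by Lemma~\ref{L:Visible}. As $\theta q' = p \sqcup \theta q$, \eqref{E:Submod} gives $x(p') + x(q') < 2x(v)$. If $x(p') < x(v)$, then $p'$ is nontrivial; we choose $g'$ in $p \cap p'$ by~\eqref{E:Fixed}, and apply the induction hypothesis to $w'$, $p'$ and~$q$. If $x(q') < x(v)$, we choose $h'$ in $q \cap q'$, and apply it to $w'$, $p$ and~$q'$.
\end{proof}

\subsection{Removing peaks}
\label{SS:AffineProof}

\begin{proof}[Proof of Proposition~\ref{P:Affine}]
Let $\cl w \in A_PA_Q$. We may assume $P, Q \ne S$. Choose vertices $v_0 \supseteq A_P$ and $v_* \supseteq \cl wA_Q$, and define heights using~$v_0$. The two vertices meet, so both have height~$0$. As every edge of the Cayley graph lies in some vertex, $w$ has a route from $v_0$ to~$v_*$. We always merge equal consecutive vertices.

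If the maximal height on the route is positive, apply Lemma~\ref{L:Link} at the first term where it is attained. The number of terms of that height decreases. After finitely many steps, we obtain a route $v_0, v_1, \dots, v_\ell = v_*$ on which all heights are~$0$.

If $\ell \ge 2$, then $v_0$ and~$v_2$ are neighbours of~$v_1$ whose arcs do not cross. So they meet inside~$v_1$ (use~\eqref{E:Fixed} in type~$\Ct_n$), and Lemma~\ref{L:Spherical} removes~$v_1$ from the route. We end with $w \rw w_0w_1$, where $w_0$ runs in~$v_0$ and $w_1$ runs in~$v_*$.

Write $v_* = \cl wA_T$. As $A_P$ meets~$v_*$, we have $\cl{w_0} \in A_PA_T$, so Lemma~\ref{L:Sub} gives $w_0 \rw uc$, with $u$ a $P$-word and $c$ a $T$-word. Finally, $cw_1$ is a $T$-word that represents an element of~$A_PA_Q$, and we apply Lemma~\ref{L:Sub} again.
\end{proof}

%%%%%%%%

\section{Artin--Tits groups of arbitrary type}
\label{S:General}

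We now prove Proposition~\ref{P:OneSided}. We shall again remove peaks, with intersection numbers replaced by multiplicities in a triangulated category. These are introduced in Subsection~\ref{SS:Category}. The counterpart of Lemma~\ref{L:Link} is proved in Subsection~\ref{SS:Local}, and the global argument follows in Subsection~\ref{SS:Global}. We end with an application and a few remarks.

\subsection{A categorical action}
\label{SS:Category}

The action is that of \cite{HuK, KhS, SeT}. Arbitrary labels are handled by unfolding, as in \cite{Par, HeL}, and the additional index~$o$ is the frame of~\cite{Op1}. The use of extreme cohomology to detect divisors goes back to~\cite{BrT}.

Put $\Sh = S \sqcup \{o\}$, with $m_{os} = \infty$ for $s \in S$. Let $C$ be the matrix on~$\Sh$ with entries $C_{st} = -2\cos(\pi/m_{st})$. The group~$W$ acts on~$\mathbb R^{\Sh}$ by $s(y) = y - (Cy)_s\alpha_s$, where $(\alpha_s)$ is the standard basis. Inequalities between vectors are meant coordinatewise.

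Let $J$ be the product of the sets $\{1, \dots, m_e - 1\}$, where $e$ ranges over the pairs $\{s,t\}$ with $m_e < \infty$. For $a \in J$, put $d_a = \prod_e \sin(\pi a_e/m_e)$. We define a graph on $\Sh \times J$. If $m_{st} = \infty$, then $(s,a)$ and $(t,a)$ are joined by two edges. If $e = \{s,t\}$ and $m_e < \infty$, then $(s,a)$ and $(t,b)$ are joined by one edge when $|a_e - b_e| = 1$ and the other coordinates of $a$ and~$b$ agree. In the latter case, the subgraph on $\{s,t\} \times J$ is a disjoint union of paths with $m_e - 1$ vertices. For $s \ne t$, the sum of the~$d_a$ over all edges from $(t,b)$ to vertices $(s,a)$ equals $-C_{st}d_b$.

Let $\DD$ be the perfect derived category of the zigzag algebra of this graph over~$\mathbb C$, viewed as a dg algebra graded by path length with zero differential. Its indecomposable projectives~$E_i$ are indexed by the vertices, and we say that $E_{(s,a)}$ has \emph{type}~$s$. We use only the following known facts.
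\begin{itemize}
\item $\Hom(E_i, E_j[n])$ has dimension~$1$ if $i = j$ and $n \in \{0,2\}$, has dimension the number of edges between $i$ and~$j$ if $n = 1$, and is zero otherwise.
\item $\DD$ has a bounded t-structure whose heart~$\HH$ has finite length, with the~$E_i$ as simple objects~\cite{Sch}. We write $H^k$ for its cohomology functors.
\item The inverse spherical twists along the~$E_i$ are exact autoequivalences. Two of them commute if the vertices are not joined, and satisfy the braid relation of length~$3$ if they are joined by one edge \cite{HuK, SeT}.
\end{itemize}

For $s \in S$, let $X \mapsto X \cdot s$ be the product of the inverse twists along the simple objects of type~$s$. By definition of the twists, there is an exact triangle
\begin{equation}
\label{E:Triangle}
X \cdot s \longrightarrow X \longrightarrow \bigoplus_{E \text{ of type } s,\ n \in \mathbb Z} \Hom(X, E[n])^* \otimes E[n].
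\end{equation}
In~$B_m$, the product of the odd generators and the product of the even generators satisfy the braid relation of length~$m$~\cite{BrS}. So we obtain a right action of~$A$ on~$\DD$, up to isomorphism.

For $M \in \HH$, let $\dv M \in \mathbb R^{\Sh}$ be the sum of the vectors~$d_a\alpha_s$ over the composition factors $E_{(s,a)}$ of~$M$. Call $M$ a \emph{$T$-object} if $\dv M$ is supported on~$T$. We read three facts from~\eqref{E:Triangle}. First, acting by~$s^{\pm1}$ changes only the $s$-coordinate of each vector $\dv H^k(X)$. Second, if $E$ is simple, then $E \cdot s$ is $E[1]$ if $E$ has type~$s$, and is an extension of~$E$ by an $\{s\}$-object otherwise. Third, $s$ acts on the \emph{class} $\sum_k (-1)^k \dv H^k(X)$ as the reflection~$s$.

Below, an element of~$W$ is identified with its lift to~$A^+$ given by a reduced word, and $\Delta_T$ is the longest element of~$W_T$ when $T$ is spherical.

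\begin{lemm}
\label{L:Simple}
Let $u \in W$.

{\rm(i)} We have $\HH \cdot u \subseteq \DD^{[-1,0]}$ and $\HH \cdot u\inv \subseteq \DD^{[0,1]}$, the inverse being taken in~$A$.

{\rm(ii)} If $E$ is simple of type~$t$, then $E \cdot u$ lies in~$\HH[1]$ if $t$ is a left descent of~$u$, and in~$\HH$ otherwise.
\end{lemm}

\begin{proof}
Assume the first inclusion of~(i) for~$u$. The second one follows, since, for $M, N \in \HH$, we obtain $\Hom(N[j], M \cdot u\inv) = 0$ for $j \ge 1$ and $\Hom(M \cdot u\inv, N[-j]) = 0$ for $j \ge 2$. Now apply~$u\inv$ to the triangle $H^{-1}(E \cdot u)[1] \to E \cdot u \to H^0(E \cdot u)$. We obtain a triangle $X' \to E \to X''$ with $X' \in \DD^{[-1,0]}$ and $X'' \in \DD^{[0,1]}$. By the long exact sequence, it is a short exact sequence in~$\HH$, so $X'$ or~$X''$ is zero. Hence $E \cdot u$ lies in $\HH$ or in~$\HH[1]$. Its class is a positive multiple of the root~$u\inv(\alpha_t)$, and (ii) follows.

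We prove the first inclusion by induction on the length. Assume it for~$u$, and let $su$ be reduced. If $E$ has type~$s$, then $E \cdot su = (E \cdot u)[1]$ lies in~$\HH[1]$ by~(ii). For every other simple object~$E$, we have $E \cdot s \in \HH$, whence $E \cdot su \in \DD^{[-1,0]}$.
\end{proof}

In particular, $A^+$ preserves~$\DD^{\le 0}$. So, for $b \in A^+$, the functor $\Phi_b \colon M \mapsto H^0(M \cdot b)$ is right exact on~$\HH$, and $H^k(X \cdot b) = \Phi_bH^k(X)$ holds for $X \in \DD^{\le k}$.

\begin{lemm}
\label{L:Phi}
Let $M \in \HH$.

{\rm(i)} For $u \in W$, we have $\dv \Phi_uM \ge u\inv(\dv M)$.

{\rm(ii)} For $b, b' \in A^+$ and $s \in S$, we have $\dv \Phi_{bssb'}M \ge \dv \Phi_{bsb'}M$.

{\rm(iii)} If $T$ is spherical and $M_T$ is the largest $T$-subobject of~$M$, we have $\dv \Phi_{\Delta_T}M = \Delta_T(\dv M - \dv M_T)$.
\end{lemm}

\begin{proof}
(i) By Lemma~\ref{L:Simple}, the difference is $\dv H^{-1}(M \cdot u)$.

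(ii) Put $N = \Phi_{bs}M$. For $E$ simple of type~$s$, we find
\[\Hom(N, E) = \Hom((\Phi_bM) \cdot s, E) = \Hom(\Phi_bM, E[-1]) = 0.\]
So the third term of~\eqref{E:Triangle} for~$N$ lies in~$\DD^{\le -1}$, and $\Phi_sN \to N$ is an epimorphism. Now apply the right exact functor~$\Phi_{b'}$.

(iii) Put $N = M/M_T$. Lemma~\ref{L:Simple}(ii) gives $\Phi_{\Delta_T}M_T = 0$, whence $\Phi_{\Delta_T}M = \Phi_{\Delta_T}N$. It remains to show that the $T$-object $K = H^{-1}(N \cdot \Delta_T)$ is zero. The object $K[1] \cdot \Delta_T\inv$ lies in~$\DD^{\le 0}$, and its $H^0$ is a $T$-object. As $N$ has no nonzero $T$-subobject, there is no nonzero morphism from $K[1] \cdot \Delta_T\inv$ to~$N$. So the canonical morphism $K[1] \to N \cdot \Delta_T$ is zero, and $K = 0$.
\end{proof}

For $X \in \DD$, put $U_k(X) = \{g \in A \mid X \cdot g \in \DD^{\le k}\}$. These sets increase with~$k$, they exhaust~$A$, and they are closed under right multiplication by~$A^+$.

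\begin{lemm}
\label{L:Closed}
Let $U = U_k(X)$.

{\rm(i)} If $gs\inv$ and $gt\inv$ lie in~$U$, then so does $gu\inv$ for every $u \in W_{\{s,t\}}$.

{\rm(ii)} If a path~$w$ lies in~$U$ and $w \rwu w'$ holds, then the path~$w'$ lies in~$U$.
\end{lemm}

\begin{proof}
(i) Put $Y = X \cdot g$. Then $Y$ lies in~$\DD^{\le k}$. For $E$ simple of type~$s$, we have $\Hom(Y, E[-k]) = \Hom(Y \cdot s\inv, E[-k-1]) = 0$, and similarly for type~$t$. Now let $E$ be any simple object, and let $j > k$. By Lemma~\ref{L:Simple}, $E \cdot u$ either lies in~$\HH$, or is $N[1]$ for an $\{s,t\}$-object~$N$. In both cases we obtain $\Hom(Y \cdot u\inv, E[-j]) = \Hom(Y, (E \cdot u)[-j]) = 0$. So $Y \cdot u\inv$ lies in~$\DD^{\le k}$.

(ii) For type~$2_\ell$, apply~(i) at the end of the factor~$v$. For the other transformations, every element of the new path is above some element of the old one.
\end{proof}

\subsection{Paths in a spherical coset}
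\label{SS:Local}

Fix $X$ and~$k$, and put $U = U_k(X)$ and $x(g) = \dv H^k(X \cdot g)$. A \emph{cell} of type~$T$ is a coset $R = gA_T$ with $g \in U$ and $T$ spherical, possibly empty. The submatrix~$C_T$ is then positive definite with nonpositive off-diagonal entries, so $C_T\inv$ has nonnegative entries. Following~\cite{Op1}, let $y(R)$ be the unique vector that agrees with~$x(g)$ outside~$T$ and satisfies $(Cy(R))_t = 0$ for $t \in T$. It is nonnegative, fixed by~$W_T$, and independent of the choice of~$g$.

In this subsection we fix a cell~$R$ of type~$T$. For $g \in R \cap U$, put $f(g) = x(g) - y(R)$, a vector of~$\mathbb R^T$. An edge $\{z, zr\}$ of $R \cap U$ is called \emph{low} if $f_s(z) \le 0$ holds for some $s \in T \setminus \{r\}$. A path is low if all its edges are.

\begin{lemm}
\label{L:Low}
Let $w$ be a path in $R \cap U$ from $g$ to~$g'$. Assume $f_s(g) < 0$ and $f_t(g') \le 0$ for some $s, t \in T$. Then $w \rwu w'$ holds for some low path~$w'$.
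\end{lemm}

\begin{proof}
\emph{Step 1: reductions.} Let $T_1$ be the connected component of~$s$ in~$T$. We have $w \rw w_2w_1$, where $w_1$ is a $T_1$-word and $w_2$ is a $(T \setminus T_1)$-word. The path~$w_2$ is low because of~$s$. If $t \notin T_1$, then $w_1$ is low because of~$t$. Otherwise we replace~$R$ by the cell of type~$T_1$ that contains~$w_1$, which does not change the coordinates of~$f$ in~$T_1$. So we may assume that $T$ is connected.

If $T = \{s\}$, Lemma~\ref{L:Phi} gives $f_s(zs^j) \ge f_s(zs) \ge -f_s(z)$ for $z \in R \cap U$ and $j \ge 1$. This forces $g = g'$, whence $w \rw \ew$. So we may also assume $|T| \ge 2$.

Let $z = g \wedge g'$, computed in the coset~$R$. We have $w \rw a\inv b$, where $a, b$ are positive words from~$z$ to $g, g'$. By Lemma~\ref{L:Closed}, $z$ lies in~$U$, so $U$ contains~$zA_T^+$. Consider any path from $g$ to~$g'$ inside~$zA_T^+$, and choose positive words $a = a_0, a_1, \dots, a_n = b$ leading from~$z$ to its successive elements. Inserting $a_1a_1\inv \cdots a_{n-1}a_{n-1}\inv$ gives $a\inv b \rwu \prod_i a_{i-1}\inv a_i$. By Lemma~\ref{L:Rev}, each factor $a_{i-1}\inv a_i$ can be transformed into the $i$th letter of the path. It therefore suffices to find a low path from $g$ to~$g'$ inside~$zA_T^+$.

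\smallskip
\emph{Step 2: a convex function.} Let $(\omega_r)_{r \in T}$ be the basis of~$(\mathbb R^T)^*$ dual to~$(\alpha_r)$, and let $\Omega$ be the closed cone it spans. The chambers $u\Omega$, $u \in W_T$, cover~$(\mathbb R^T)^*$. For $z' \in zA_T^+$, define
\[F_{z'}(\xi) = \langle u\inv(\xi), f(z'u) \rangle \qquad \text{for } \xi \in u\Omega.\]
If $ur$ is reduced, then $f(z'ur)$ and $f(z'u)$ differ only in the $r$-coordinate, so $F_{z'}$ is well defined. Moreover, Lemma~\ref{L:Phi}(i) gives $f(z'ur) \ge r(f(z'u))$. This says that, on~$ur\Omega$, the function~$F_{z'}$ is at least the linear extension of its restriction to~$u\Omega$. Being convex across every wall, $F_{z'}$ is convex.

Put $M = H^k(X \cdot z')$, and let $L$ be a $T$-subobject of~$M$. As $\Phi_uM$ maps onto $\Phi_u(M/L)$, Lemma~\ref{L:Phi}(i) gives
\begin{equation}
\label{E:Support}
F_{z'}(\xi) \ge \langle \xi, f(z') - \dv L \rangle \qquad \text{for every } \xi.
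\end{equation}

We claim the following.
\begin{equation}
\label{E:Segment}
\parbox{0.85\textwidth}{If $F_{z'}$ is nonpositive at $\xi \in u\Omega$ and at $\xi' \in u'\Omega$, and the segment $[\xi,\xi']$ avoids~$0$, then a low path joins $z'u$ to $z'u'$ inside $z'A_T^+$.}
\end{equation}
Indeed, write a point of the segment as $\eta = v(\sum_{r \in K} \lambda_r\omega_r)$, with $v \in W_T$, $K \ne \emptyset$ and all $\lambda_r > 0$. By convexity we have $F_{z'}(\eta) \le 0$, so $f_r(z'v) \le 0$ holds for some $r \in K$. The chambers that contain~$\eta$ are indexed by $vW_{T \setminus K}$. The corresponding elements of~$z'A_T^+$ are connected by edges with labels in $T \setminus K$, and these edges are low. As the segment is a finite union of subsegments that each lie in one chamber, \eqref{E:Segment} follows.

\smallskip
\emph{Step 3: deleting a square.} Let $b \in A_T^+$ satisfy $f_t(zb) \le 0$, and assume that $b$ is not the lift of an element of~$W_T$. Considering the shortest nonreduced suffix of a word for~$b$, we can write $b = b'rrv$, where $r \in T$ and $rv$ is reduced. Put $b_1 = b'rv$. Lemma~\ref{L:Phi}(ii) gives $f_t(zb_1) \le f_t(zb)$. We claim that a low path joins $zb$ to~$zb_1$ inside~$zA_T^+$.

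Put $z' = zb'r$, so that $zb_1 = z'v$ and $zb = z'(rv)$. The function~$F_{z'}$ is nonpositive at $\xi = v(\omega_t)$ and at~$r(\xi)$. If $r(\xi) \ne -\xi$, then \eqref{E:Segment} applies.

Assume $r(\xi) = -\xi$. Then $\xi$ is proportional to the linear form $y \mapsto (Cy)_r$. Applying~\eqref{E:Support} to $\xi$ and~$-\xi$, we obtain $\langle \xi, f(z') - \dv L \rangle = 0$ for every $T$-subobject~$L$ of~$M$. Let $L$ run through a composition series of~$M_T$. We deduce that no composition factor of~$M_T$ has a type adjacent to~$r$. Now $r$ has a neighbour~$r'$ in~$T$, by Step~1. As $-\omega_{r'}$ lies in~$\Delta_T\Omega$, Lemma~\ref{L:Phi}(iii) gives
\[F_{z'}(-\omega_{r'}) = -\langle \omega_{r'}, f(z') - \dv M_T \rangle = -F_{z'}(\omega_{r'}).\]
So $F_{z'}(\eta) \le 0$ holds for $\eta = \omega_{r'}$ or for $\eta = -\omega_{r'}$. This~$\eta$ is fixed by~$r$, so it is not proportional to~$\xi$. Applying~\eqref{E:Segment} to $[\xi, \eta]$ and $[\eta, -\xi]$ proves the claim.

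\smallskip
\emph{Step 4: conclusion.} By repeating Step~3, we join $g'$ by a low path to some~$zu'$ with $u' \in W_T$ and $f_t(zu') \le 0$. Similarly, we join $g$ to some~$zu$ with $u \in W_T$ and $f_s(zu) < 0$. By convexity, $F_z$ is negative on the open segment from $u(\omega_s)$ to~$u'(\omega_t)$, which therefore avoids~$0$. A last application of~\eqref{E:Segment} completes the path.
\end{proof}

\subsection{The global argument}
\label{SS:Global}

The \emph{height} of a cell is $h(R) = \sum_{s \in S} y(R)_s$. Heights are combinations, with nonnegative integer coefficients, of finitely many positive real numbers, so they form a well-ordered set. In this subsection, a \emph{route} for a path~$w$ in~$U$ from $g$ to~$g'$ is a sequence of cells $\{g\} = R_0, R_1, \dots, R_n = \{g'\}$, any two consecutive ones being nested, together with a factorization $w = w_0 \cdots w_n$ such that the path~$w_i$ lies in~$R_i$. Every path in~$U$ has a route, made of cells whose types have at most one element.

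\begin{lemm}
\label{L:Flat}
Let $w$ be a path in~$U$ whose two ends have height~$0$. Then $w \rwu w'$ holds for some path~$w'$ that has a route made of cells of height~$0$.
\end{lemm}

\begin{proof}
Give a cell~$R$ of type~$T$ the weight $(h(R), |T|)$, and order weights lexicographically. Among all routes of all words~$w'$ with $w \rwu w'$, choose one whose multiset of weights is minimal for the multiset ordering. Thus no cell can be replaced by finitely many cells of smaller weight. In particular, consecutive cells are distinct.

Assume that the maximal height~$H$ is positive. Let $R = R_i$ be the first cell of height~$H$, let $T$ be its type, and put $y = y(R)$. Let $R^-$ and~$R^+$ be the previous and the next cell, with types $T^-$ and~$T^+$. Then we have $h(R^-) < H$ and $h(R^+) \le H$. If one of $R^-, R^+$ contains~$R$ and the other is contained in~$R$, we can delete~$R$. Two cases remain.

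\smallskip
\emph{Case 1: both $R^-$ and $R^+$ contain~$R$.} For $K \supseteq T$ spherical, let $R_K$ be the cell of type~$K$ that contains~$R$. The vector $y - y(R_K)$ is supported on~$K$, where it equals $C_K\inv((Cy)|_K)$. As $h(R^-) < H$, there is $s \in T^-$ with $(Cy)_s > 0$. If some $t \in T^+$ satisfies $(Cy)_t > 0$, put $T' = T \cup \{t\}$. Otherwise $h(R^+) \le H$ forces $Cy$ to vanish on~$T^+$, and we put $T' = T^+$. In both cases, $Cy$ is nonnegative on $T' \cup \{s\}$.

We claim that $T' \cup \{s\}$ is spherical. As $T'$ is spherical, it suffices to consider the component~$K$ of~$s$. By the Perron--Frobenius theorem, the least eigenvalue~$\lambda$ of~$C_K$ has an eigenvector~$e$ with positive entries. As $y$ is nonnegative, we have
\[\lambda\, e \cdot y|_K = e \cdot C_K(y|_K) \ge e \cdot (Cy)|_K > 0.\]
So $C_K$ is positive definite, and the claim holds.

Replace~$R$ by $R_{T \cup \{s\}}$, $R_{T' \cup \{s\}}$, $R_{T'}$, omitting the last cell if $T' = T^+$. On the type of each new cell, $Cy$ is nonnegative and not zero. So the new cells have height less than~$H$, contradicting minimality.

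\smallskip
\emph{Case 2: both $R^-$ and $R^+$ are contained in~$R$.} Define $f$ as in Subsection~\ref{SS:Local}. For $z \in R \cap U$ and $K \subsetneq T$, the vector $y(zA_K) - y$ is supported on~$T$. It agrees with~$f(z)$ on $T \setminus K$, and its coordinates in~$K$ are nonnegative combinations of those in $T \setminus K$.

Let $z$ and~$z'$ be the two ends of~$w_i$. It follows that $f_s(z) < 0$ holds for some $s \in T \setminus T^-$, and that $f_t(z') \le 0$ holds for some $t \in T \setminus T^+$. By Lemma~\ref{L:Low}, we can transform~$w_i$ into a low path. Each edge of this path lies in a cell of type $T \setminus \{r\}$ on which $f_r \le 0$ holds, and so do $R^-$ and~$R^+$. Two successive such cells, of types $T \setminus \{r\}$ and $T \setminus \{r'\}$, contain a common cell of type $T \setminus \{r,r'\}$ through the junction point. All these cells have height at most~$H$ and a type smaller than~$T$. Using them in place of~$R$ contradicts minimality.
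\end{proof}

\begin{lemm}
\label{L:Descend}
Assume that, for every $k \ge 1$, no composition factor of~$H^k(X)$ has type~$o$. If both ends of a path~$w$ lie in~$U_0(X)$, then $w \rwu w'$ holds for some path~$w'$ in~$U_0(X)$.
\end{lemm}

\begin{proof}
Assume that $w$ lies in~$U_k(X)$ with $k \ge 1$. It suffices to move it into~$U_{k-1}(X)$. By Lemma~\ref{L:Flat}, we may assume that $w$ has a route made of cells of height~$0$. If $z$ is an element of~$U_k(X)$ in such a cell, of type~$K$, then $H^k(X \cdot z)$ is a $K$-object, so $z\Delta_K$ lies in~$U_{k-1}(X)$ by Lemma~\ref{L:Phi}(iii).

At each junction of the route, insert $\Delta_K\Delta_K\inv$, where $K$ is the type of the smaller of the two cells. The path is now a concatenation of words on spherical sets, each with both ends in~$U_{k-1}(X)$. By Lemma~\ref{L:Rev}, we can transform each of them into a word~$ab\inv$ with $a, b$ positive, and such a path lies in~$U_{k-1}(X)$.
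\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:OneSided}]
Let $X$ be a simple object of type~$o$, and read~$w$ as a path from $1$ to~$1$. By Lemma~\ref{L:Descend}, we may assume that it lies in~$U_0(X)$. Take $k = 0$. The cell~$\{1\}$ has height~$0$, so Lemma~\ref{L:Flat} applies. Every cell~$R$ satisfies $y(R)_o > 0$. If its type contains an element~$s$, then $(Cy(R))_s = 0$ gives $y(R)_s \ge y(R)_o > 0$. Hence the cells of height~$0$ are singletons, and the word~$w'$ of Lemma~\ref{L:Flat} is empty.
\end{proof}

\subsection{An application}

The argument has a consequence that involves no insertion at all. Part~(ii) below concerns the words that correspond to the multifractions of depth four of~\cite{Deh}.

\begin{prop}
Let $A$ be any Artin--Tits group.

{\rm(i)} Two elements of~$A$ that have a common upper bound for~$\le$ have a least one.

{\rm(ii)} If a word represents~$1$ and has at most three changes of sign, then transformations of types $0$ and~$1$ reduce it to the empty word.
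\end{prop}

\begin{proof}
(i) Let $X$ be as in Lemma~\ref{L:Descend}, and assume that $U = U_0(X)$ contains an element~$z$ such that no $zs\inv$, $s \in S$, lies in~$U$. We claim that $U = zA^+$. By Lemma~\ref{L:Descend}, $U$ is connected in the Cayley graph. So it suffices to show that $b \in A^+$ and $zbs\inv \in U$ imply $bs\inv \in A^+$.

We use induction on the length of~$b$. By the choice of~$z$, we have $b \ne 1$, so $bt\inv$ lies in~$A^+$ for some~$t$, and we may assume $t \ne s$. By Lemma~\ref{L:Closed}(i), $zbu\inv$ lies in~$U$ for every $u \in W_{\{s,t\}}$. The induction hypothesis then shows successively that $bt\inv s\inv$, $bt\inv s\inv t\inv, \dots$ lie in~$A^+$, as long as there are at most~$m_{st}$ inverse letters. Hence $m_{st}$ is finite and $\Delta_{\{s,t\}}$ right-divides~$b$, which proves the claim.

Let $X$ be the direct sum of the simple objects with type in~$S$. The claim gives $U_0(X) = A^+$. So, for $g, h \in A$, we have $gA^+ \cap hA^+ = U_0(X \cdot g\inv \oplus X \cdot h\inv)$. If this set is nonempty, it has an element~$z$ of least exponent sum, and the claim shows that it equals~$zA^+$.

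(ii) Up to exchanging all letters with their inverses, the word is $ab\inv cd\inv$ with $a, b, c, d$ positive. Both $\cl a$ and~$\cl d$ are upper bounds of $1$ and~$\cl{ab\inv}$. Using the least upper bound, we find positive words $u, u', v, v'$ such that $a, b, c, d$ are equivalent in~$A^+$ to $uv, u'v, u'v', uv'$ respectively. Transformations of type~$1$ lead to $uv(u'v)\inv u'v'(uv')\inv$, which cancels freely.
\end{proof}

\subsection{Further remarks}

The conjecture of~\cite{DeG} is left open here outside the class of Proposition~\ref{P:Main}, for instance in type~$\widetilde{\mathrm B}_3$. The obstacle in Section~\ref{S:General} is Lemma~\ref{L:Low}. The path constructed there stays above $g \wedge g'$, but nothing forces it to stay below $g \vee g'$.

In Section~\ref{S:Affine}, this difficulty is overcome by Lemma~\ref{L:Visible}, which concerns products of three parabolic subgroups. The analogue of Property~$\PHH$ for four factors is false, already in~$B_4$. Take $P = \{\sigma_1, \sigma_2\}$, $Q = \{\sigma_1, \sigma_3\}$ and $w = \sigma_3\sigma_2^2\sigma_3\sigma_1\sigma_2$. Then we have
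\[\cl w = (\sigma_1\sigma_2)(\sigma_3)(\sigma_2\sigma_1^2\sigma_2)(\sigma_3\inv) \in A_PA_QA_PA_Q.\]
However, special transformations can only exchange the adjacent letters $\sigma_3$ and~$\sigma_1$ of~$w$, and neither of the two resulting words is the product of a $P$-word, a $Q$-word, a $P$-word and a $Q$-word.

\end{document}
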